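\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Sharp Liouville theorems for Stokes flow\\ in a vessel with elastic walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We consider Stokes flow in an infinite vessel bounded by an elastic membrane. Kozlov, Nazarov and Zavorokhin proved that, in a straight vessel supported by tissue, a time-periodic flow of power growth is the steady Poiseuille flow. We show that growth $e^{\delta|z|}$ with $\delta=c(1+\Lambda)^{-2}$ can be allowed, where $\Lambda$ is the period. For every sufficiently smooth vessel of their class this rate is optimal up to a constant factor, for all periods. We also remove the periodicity assumption, and we treat curved vessels of variable cross-section, with or without supporting tissue.

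\section{Introduction}

A rigid pipe carries a pulsation of an incompressible fluid over any distance: periodic and almost periodic fluxes are realized by flows that do not change along the pipe \cite{BdV,BR}. In an elastic pipe the pulsation travels as a wave and is damped by viscosity. For long axisymmetric waves in a circular tube the damping was computed by Womersley \cite{W}. One would like to know whether \emph{all} unsteady motions are damped at a common rate, and what this rate is.

The closest result is due to Kozlov, Nazarov and Zavorokhin \cite{KNZ}. They take a straight cylinder whose wall is a membrane resting on elastic tissue; see \cite{GKNR} for the derivation of such models. Their main theorem \cite[Theorem 2.2]{KNZ} says that time-periodic solutions of power growth are steady Poiseuille flows. They exclude a small exponential growth for each single harmonic, but the exponent is not controlled in terms of the frequency. They name this as the obstacle to an exponential weight in their theorem. We know of no later work that removes it. The papers \cite{CK,MS,M} on periodic fluid--structure interaction address a different question, the existence of forced motions.

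Here we obtain the exponential weight and determine how it depends on the period. We do not expand in harmonics. Instead we prove that the velocity of a solution defined for all $t<0$, and growing at a small exponential rate, is an entire function of $t$ of small exponential type. This also covers irregular, non-periodic regimes. Since the proof uses no Fourier transform along the vessel, the vessel may be bent or stenosed and its coefficients may vary along it. The reaction of the tissue, which is strictly positive in \cite{KNZ}, may vanish, as it does in \cite{W}.

Several ideas are borrowed. For the heat equation, ancient solutions of power growth are polynomials in $t$ \cite{LZ,CM}, and those of exponential growth are analytic in $t$ \cite{Z}. Iterating an estimate for $\partial_t$ comes from this line of work. Our system contains a pressure and a hyperbolic wall equation without damping, so the estimate itself needs a different proof. In it we use a solenoidal boundary layer in the spirit of Kato \cite{K}, and the central index of Wiman--Valiron theory \cite{H}. Steady solutions are treated by the usual Saint-Venant argument, cf.\ \cite{LS}.

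\section{Problem statement}
\subsection{Preliminaries}

Fix a bounded simply connected domain $\Omega\subset\R^2$ whose boundary $\gamma$ is of class $C^{1,1}$. A \emph{vessel} is a set $\cC=\Phi(\Omega\times\R)$, with wall $\Gamma=\Phi(\gamma\times\R)$. Here $\Phi:\overline\Omega\times\R\to\R^3$ is an embedding such that $\nabla\Phi$ is bounded and Lipschitz,
$$
|\Phi(y,z)-\Phi(y',z')|\ge c_\Phi|(y,z)-(y',z')|\quad\mbox{for }|z-z'|\le2,\qquad c_\Phi>0,
$$
and each cross-section $\Phi(\Omega\times\{z\})$ lies in a plane. We regard $y,z$ as functions on $\cC\cup\Gamma$. The vessel is \emph{straight} if $\Phi$ is the identity. For $l\in\mathbb Z$, let $\cC_l$ and $\Gamma_l$ be the parts of $\cC$ and $\Gamma$ where $|z-l|<1$.

Let $n$ be the outward normal, $\Pi=I-n\otimes n$, $u_n=u\cdot n$ and $u_T=\Pi u$. The strains in the fluid and in the wall are
$$
\varepsilon(v)=\sym\nabla v,\qquad Du=\sym(\Pi\nabla_\Gamma u_T+u_n\nabla_\Gamma n).
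$$
For a Lipschitz function $f$, and a field $w$ which is $C^1$ up to $\Gamma$,
\begin{equation}\label{D}
D(fu)=fDu+\sym(u_T\otimes\nabla_\Gamma f),\qquad Dw=\Pi\varepsilon(w)\Pi .
\end{equation}
In a straight vessel let $s$ be the arc length on $\gamma$, $\tau$ the unit tangent, and $\partial_sn=\kappa\tau$. We then write $u=(u_n,u_s,u_z)$ and identify $Du$ with the column
$$
\big(\kappa u_n+\partial_su_s,\ \partial_zu_z,\ (\partial_zu_s+\partial_su_z)/\sqrt2\big)^T .
$$

The velocity $v$, the pressure $p$ and the wall displacement $u$ satisfy
\begin{equation}\label{sys}
\begin{gathered}
\partial_tv-\nu\Delta v+\nabla p=0,\qquad \dv v=0\quad\mbox{in }\cC,\\
\rho\,\partial_t^2u+D^*QDu+ku_nn+2\nu\varepsilon(v)n-pn=0,\qquad v=\partial_tu\quad\mbox{on }\Gamma .
\end{gathered}
\end{equation}
Here $\nu>0$ is a constant. The density $\rho$, the tissue reaction $k$ and the symmetric operator $Q$ of elastic moduli are bounded and measurable on $\Gamma$, with
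$$
\rho\ge\rho_0>0,\qquad Q\ge q_0>0,\qquad k\ge0 .
$$
We understand (\ref{sys}) in the weak sense. Put
\begin{gather*}
m(v,w)=\int_\cC v\cdot w+\int_\Gamma\rho\,v\cdot w,\qquad d(v,w)=2\nu\int_\cC\varepsilon(v):\varepsilon(w),\\
a(u,w)=\int_\Gamma(QDu:Dw+ku_nw_n).
\end{gather*}
A \emph{solution} on a time interval is a triple such that, for every $l$, the functions $v,p,u_n,u_T$ are locally square integrable in $t$ with values in $H^1(\cC_l)$, $L^2(\cC_l)$, $L^2(\Gamma_l)$, $H^1(\Gamma_l)$ respectively, $\dv v=0$, $v|_\Gamma=\partial_tu$, and
\begin{equation}\label{weak}
\frac{d}{dt}m(v,w)+d(v,w)+a(u,w)=\int_\cC p\dv w
\end{equation}
for all $w\in H^1(\cC)$ which vanish for large $|z|$ and have $w_T\in H^1(\Gamma)$.

\begin{Remark}\rm
In \cite{KNZ} the hydrodynamic force carries a factor $\sigma$, which is taken to be $1$ in the variational form used for the proofs \cite[Sect.\ 4.4]{KNZ}. We do the same. A constant $\sigma$, or a variable wall thickness entering in divergence form, is absorbed in $\rho,k,Q$. The non-symmetric problem with a variable factor in front of the force alone is not considered.
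\end{Remark}

\subsection{Main results}

We set $\alpha=1/2$ if
\begin{equation}\label{S}
k\equiv0,\quad\mbox{or the vessel is straight and }\ k_*(s)\le k\le Ck_*(s)
\end{equation}
for some function $k_*\ge0$ of $s$ alone. Otherwise we set $\alpha=1/4$. The vessels of \cite{KNZ} satisfy (\ref{S}). Positive constants $c,C$, and those implied by $\lesssim$, depend only on the vessel and on $\nu,\rho,k,Q$.

A solution is \emph{steady} if $v,p,u$ do not depend on $t$; then $v=0$ on $\Gamma$. It is \emph{sublinear in time} if, for each fixed $l$,
$$
\int_{T-1}^T\big(\|v\|_{L^2(\cC_l)}+\|u\|_{L^2(\Gamma_l)}\big)dt=o(|T|)
$$
as $|T|\to\infty$ within its time interval.

\begin{Theorem}\label{T1}
For every vessel there is $c>0$ such that a solution is steady in each of the following cases.

{\rm(i)} It is $\Lambda$-periodic in $t$ and, with $\delta=c(1+\Lambda)^{-1/\alpha}$,
\begin{equation}\label{per}
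\int_0^\Lambda\!\!\int_\cC e^{-2\delta|z|}(|v|^2+|\nabla v|^2)\,dx\,dt<\infty .
\end{equation}

{\rm(ii)} It is defined for $t\in\R$, is sublinear in time, and for every $\delta>0$
$$
\int_\R\int_\cC e^{-2\delta(|z|+|t|)}(|v|^2+|\nabla v|^2)\,dx\,dt<\infty .
$$

{\rm(iii)} It is defined for $t<0$, is sublinear in time, and for some $N>0$
$$
\int_{-\infty}^0\int_\cC(1+|z|+|t|)^{-N}(|v|^2+|\nabla v|^2)\,dx\,dt<\infty .
$$
In each case $v=0$ if the flux of $v$ through a cross-section is zero.
\end{Theorem}

Nothing is assumed about the growth of $p$ or $u$ in $z$. The condition $o(|T|)$ cannot be relaxed to $O(|T|)$, since $v=e_3$, $p=0$, $u=te_3$ is a solution in a straight vessel.

Let $\delta_*(\Lambda)$ be the supremum of those $\delta$ for which all $\Lambda$-periodic solutions satisfying (\ref{per}) are steady.

\begin{Theorem}\label{T2}
Let the vessel be straight, let $\rho,k,Q$ depend only on $s$, and let $k\ge k_0>0$. For a sufficiently small $c>0$ the following holds.

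{\rm(i)} The solutions in Theorem \ref{T1} are Poiseuille flows:
$$
p=p_0z+p_1,\quad v=p_0v_*(y)e_3,\qquad \nu\Delta v_*=1\ \mbox{in }\Omega,\quad v_*|_\gamma=0,
$$
with constants $p_0,p_1$. If also $e^{-c|z|}u\in L^2(\Gamma)$, then
$$
u=(0,a_1,a_2)z^2+u^{(1)}(s)z+u^{(2)}(s)
$$
with constants $a_1,a_2$.

{\rm(ii)} If $k$ and $\kappa$ are Lipschitz, then
$$
\frac{c}{(1+\Lambda)^2}\le\delta_*(\Lambda)\le\frac{C}{(1+\Lambda)^2}\qquad\mbox{for all }\Lambda>0 .
$$
\end{Theorem}

In \cite{KNZ} this form of $u$ is stated under the condition $Q_{21}=Q_{31}=0$, which is thus unnecessary. Part (ii) shows that no single exponential weight serves all periods. In particular, ``every $\delta$'' in Theorem \ref{T1}(ii) cannot be replaced by one small $\delta$. We do not know whether $\alpha=1/4$ is optimal when (\ref{S}) fails.

The paper is arranged as follows. In Sect.\ \ref{S3} we state an estimate for time derivatives, Theorem \ref{T3}, deduce Theorem \ref{T1} from it, and then prove it. Sect.\ \ref{S4} concerns straight vessels. There we construct the waves that bound $\delta_*$ from above and describe the steady solutions. Two facts about rigid motions are proved in the Appendix.

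\section{Time derivatives of ancient solutions}\label{S3}

For $0<\delta\le1$ let $\theta=e^{\delta(t-|z|)}$. We denote by $[f]$ and $[f]_\Gamma$ the norms of $\theta f$ in $L^2(\cC\times(-\infty,0))$ and $L^2(\Gamma\times(-\infty,0))$, and put $\|v\|_{(\delta)}^2=[v]^2+[\nabla v]^2$. Theorem \ref{T1} rests on the following inequality of Bernstein type.

\begin{Theorem}\label{T3}
There are $\delta_0,C_*>0$ such that, for $0<\delta\le\delta_0$, every solution on $t<0$ with $\|v\|_{(\delta)}<\infty$ satisfies
\begin{equation}\label{Bern}
\|\partial_t^jv\|_{(\delta)}\le(C_*\delta^\alpha)^j\|v\|_{(\delta)},\qquad j=1,2,\dots
\end{equation}
\end{Theorem}

Its proof is completed in Sect.\ \ref{S35}.

\subsection{Proof of Theorem \ref{T1}}

We first show that $\partial_tv=0$.

(i) Take $c\le\delta_0$ with $C_*c^\alpha\le2\pi$, so that $C_*\delta^\alpha<2\pi/\Lambda$. By periodicity $\|v\|_{(\delta)}<\infty$. Let $V$ be the Fourier coefficient of $v$ at a frequency $\omega\ne0$. By (\ref{Bern}),
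$$
|\omega|^j\|e^{-\delta|z|}V\|_{L^2(\cC)}\le\mathrm{const}\cdot(C_*\delta^\alpha)^j\quad\mbox{for all }j .
$$
Since $|\omega|\ge2\pi/\Lambda$, we get $V=0$.

(ii) For $w\in C_0^\infty(\cC\times\R)$ put $F(T)=\iint v(x,t+T)\cdot w(x,t)\,dx\,dt$. Apply (\ref{Bern}) to time translates of the solution. On each bounded interval we get $|F^{(j)}|\le\mathrm{const}\cdot(C_*\delta^\alpha)^j$ for every small $\delta$, with a constant independent of $j$. So $F$ extends to an entire function of exponential type zero. The function $(F(T)-F(0))/T$ is also of type zero, and it tends to $0$ at both ends of the real axis. An entire function of exponential type zero which is bounded on $\R$ is constant \cite[Ch.\ 6]{B}. Hence $F$ is constant.

(iii) Here $\|v\|_{(\delta)}=O(\delta^{-N/2})$ as $\delta\to0$. Therefore
$$
\|\partial_t^jv\|_{(\delta_0)}\le\|\partial_t^jv\|_{(\delta)}=O(\delta^{\alpha j-N/2}).
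$$
So $v$ is a polynomial in $t$, and by sublinearity it is constant in $t$.

In all cases $u=u_0+tv|_\Gamma$. Periodicity or sublinearity gives $v|_\Gamma=0$. By (\ref{weak}) and Lemma \ref{L1}(i) below, $p$ is independent of $t$ too.

Suppose now that the flux vanishes. We use the functions $\chi_l$ and the operators $\mathcal B_l$ of Sect.\ \ref{S33}. Let $\vartheta=(e^{-2c|z|}-\epsilon)_+$. By the coarea formula, $\chi_l\nabla\vartheta\cdot v$ has zero integral. Hence $\vartheta v-\sum_l\mathcal B_l(\chi_l\nabla\vartheta\cdot v)$ is a solenoidal test field vanishing on $\Gamma$. Inserting it in (\ref{weak}) and letting $\epsilon\to0$, we find
$$
\int_\cC e^{-2c|z|}|\varepsilon(v)|^2\le Cc\int_\cC e^{-2c|z|}(|v|^2+|\nabla v|^2)<\infty .
$$
Since $v|_\Gamma=0$, (\ref{Korn}) and Lemma \ref{A1} give $\|v\|_{H^1(\cC_l)}\lesssim\|\varepsilon(v)\|_{L^2(\cC_l)}$. So $v=0$ if $c$ is small. \qed

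\subsection{Solutions with a dominant frequency}

Call a solution \emph{regular} if it is infinitely differentiable in $t\le0$, with values in the spaces of its definition, and all the numbers
$$
Y_j=\|\partial_t^jv\|_{(\delta)},\qquad j\ge0,
$$
are finite. For an oscillation with frequency $\omega$, the $Y_j$ behave like $\omega^j$. Theorem \ref{T3} will be reduced to this situation.

\begin{Proposition}\label{P1}
There are $\delta_0>0$ and $C_1\ge1$ with the following property. If $\delta\le\delta_0$, $\omega>0$, and a regular solution satisfies
\begin{equation}\label{freq}
Y_4=\omega^4,\qquad Y_j\le2^{16}\omega^j\quad(0\le j\le6),
\end{equation}
then $\omega\le C_1\delta^\alpha$.
\end{Proposition}

\subsection{Test fields}\label{S33}

In this subsection $\|\cdot\|_0$ and $\|\cdot\|_1$ are the norms of $L^2(\cC_l)$ and $H^1(\cC_l)$, and all constants are independent of $l$. Let $H_l$ be the set of fields in $H^1(\cC)$ that vanish outside $\cC_l$. Fix $0\le\chi\in C_0^\infty(-1,1)$ such that the functions $\chi_l=\chi(z-l)$ sum to $1$. Then $\chi(0)=1$ and $\sum\chi_l^2\ge1/2$. Extend $n$ to a bounded field on $\cC$ with bounded gradient.

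We need Bogovski\u\i's operator; see \cite[Sect.\ III.3]{G} or \cite[Theorem 10.11]{FN}. On a bounded Lipschitz domain it is a bounded linear map $\mathcal B$ from $L^2$ functions of zero mean to $H_0^1$ fields, with $\dv\mathcal Bf=f$. Moreover,
\begin{equation}\label{Bog}
\|\mathcal B\dv g\|_{L^2}\le C\|g\|_{L^2}\quad\mbox{if $g\in H^1$ has zero normal trace.}
\end{equation}
We transfer $\mathcal B$ from $\Omega\times(l-1,l+1)$ to $\cC_l$ by the Piola transform, whose matrix is uniformly Lipschitz and uniformly invertible. This gives operators $\mathcal B_l$ with the same properties and uniform constants. As usual, solvability of the divergence equation implies Korn's inequality, again with a uniform constant: for $v\in H^1(\cC_l)$ there is a rigid motion $r=R_lv$, linear in $v$, with
\begin{equation}\label{Korn}
\|v-R_lv\|_1\le C\|\varepsilon(v)\|_0 .
\end{equation}
Here a rigid motion is a field $b_0+b\times x$. On such fields the $L^2$, $H^1$ and $C^1$ norms over $\cC_l$ and over $\cC_l\cap\cC_{l\pm1}$ are uniformly equivalent.

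\begin{Lemma}\label{L1}
{\rm(i)} There is a linear map $B_l:L^2(\cC_l)\to H_l$ with $\dv B_lf=f$, $(B_lf)_T=0$ on $\Gamma$, and $\|B_lf\|_1\le C\|f\|_0$.

{\rm(ii)} Let $0<\eta<1$. For $g\in H_l$ there is a solenoidal field $L_lg\in H_l$ with
$$
L_lg=g_T\ \mbox{on }\Gamma,\qquad\|L_lg\|_0\le\eta\|g\|_0,\qquad\|L_lg\|_1\le C\eta^{-1}\|g\|_1 .
$$
\end{Lemma}

\begin{proof}
(i) This is a variant of \cite[Lemma 4.1]{KNZ}. Take
$$
B_lf=b\chi_ln+\mathcal B_l\big(f-b\dv(\chi_ln)\big),\qquad b=\int_{\cC_l}f\Big/\int_\Gamma\chi_l .
$$

(ii) Let $g\neq0$. The multiplicative trace inequality, integrated across the layer $\operatorname{dist}(y,\gamma)<h$, bounds the integral of $|g|^2$ over this layer by $Ch\|g\|_0\|g\|_1$. Hence the field
$$
f=\big(1-\operatorname{dist}(y,\gamma)/h\big)_+\,\big(g-(g\cdot n)n\big)
$$
satisfies
$$
\|f\|_0^2\le Ch\|g\|_0\|g\|_1,\qquad\|f\|_1^2\le C\|g\|_1^2+Ch^{-1}\|g\|_0\|g\|_1 .
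$$
Its normal trace on $\partial\cC_l$ is zero. Choose $h=c\eta^2\|g\|_0/\|g\|_1$ with a small $c$, put $L_lg=f-\mathcal B_l\dv f$, and use (\ref{Bog}).
\end{proof}

The map $L_l$ is not linear, but the formula shows that it preserves measurable dependence on $t$.

\subsection{Estimates for regular solutions}

Write $v^j=\partial_t^jv$, and similarly $p^j,u^j$. Then $v^j|_\Gamma=u^{j+1}$, and at each time
\begin{equation}\label{Ej}
m(v^{j+1},w)+d(v^j,w)+a(u^j,w)=\int_\cC p^j\dv w .
\end{equation}
Put
\begin{gather*}
E_j=[\varepsilon(v^j)],\qquad P_j=[p^j],\qquad N_j^2=[v^j]^2+[v^j_n]_\Gamma^2,\\
S_j=[Du^j]_\Gamma,\qquad A_j^2=S_j^2+[k^{1/2}u^j_n]_\Gamma^2 .
\end{gather*}
By the trace inequality, $E_j+N_j+[v^j]_\Gamma\lesssim Y_j$. Note that $N_j$ does not contain the tangential velocity of the wall.

\begin{Lemma}\label{L2}
For a regular solution and $j\ge1$,
\begin{align}
S_j^2&\lesssim E_{j-1}(E_{j-1}+E_j+Y_{j+1}),\label{a}\\
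Y_{j+1}&\lesssim E_{j+1}+E_j+S_j,\label{b}\\
P_j&\lesssim N_{j+1}+E_j+A_j.\label{c}
\end{align}
In particular, $A_j$ and $P_j$ are finite.
\end{Lemma}

\begin{proof}
We argue on one cell $\cC_l$ at a fixed time, with the norms of Sect.\ \ref{S33}. On a cell $\theta$ varies by a bounded factor. So the assertions follow by summing over $l$ with weights, integrating in $t$, and applying the Cauchy--Schwarz inequality.

Let $g=v^{j-1}-R_lv^{j-1}$, so that $Dg=Du^j$ by (\ref{D}). Take $w=L_l(\chi_l^2g)$ with $\eta=1/2$. Then $\dv w=0$, $w_n=0$ and $|Dw-\chi_l^2Du^j|\le C\chi_l|g|$ on $\Gamma$. Now (\ref{Ej}) and Young's inequality give
$$
\int_\Gamma\chi_l^2|Du^j|^2\lesssim\|g\|_1\big(\|g\|_1+\|\varepsilon(v^j)\|_0+\|v^{j+1}\|_1\big).
$$
Together with (\ref{Korn}) this proves (\ref{a}).

Next let $r=R_lv^{j+1}$ and $w=L_l(\chi_lr)$. For a small fixed $\eta$, Lemma \ref{A1} gives
$$
m(r,w)\ge\rho_0\int_\Gamma\chi_l|r_T|^2-\eta\|r\|_0^2\ge c\|r\|_1^2 .
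$$
Also $w_n=0$ and $\|w\|_1+\|Dw\|_{L^2(\Gamma)}\lesssim\|r\|_1$. By (\ref{Ej}),
$$
m(r,w)=m(r-v^{j+1},w)-d(v^j,w)-a(u^j,w).
$$
Hence $\|r\|_1\lesssim\|\varepsilon(v^{j+1})\|_0+\|\varepsilon(v^j)\|_0+\|Du^j\|_{L^2(\Gamma_l)}$, and (\ref{b}) follows from (\ref{Korn}).

For (\ref{c}) take $w=B_lp^j$. Its trace is normal to $\Gamma$. So $|Dw|\le C|w_n|$, and the wall part of $m(v^{j+1},w)$ contains only $v_n^{j+1}$.

Finally, $A_j\lesssim S_j+Y_{j-1}<\infty$.
\end{proof}

\begin{Lemma}\label{L3}
For a regular solution, small $\delta$ and $j\ge1$,
\begin{align}
A_j^2&\lesssim Y_{j-1}(Y_{j+1}+\delta Y_j+\delta Y_{j-1}),\label{d}\\
E_j^2&\lesssim\delta(Y_j^2+A_j^2+N_jN_{j+1}),\label{e}\\
N_{j+1}^2&\lesssim(Y_j+A_j)Y_{j+1}.\label{f}
\end{align}
If (\ref{S}) holds, then also
\begin{equation}\label{g}
Y_{j+1}^2\lesssim Y_{j+1}(E_{j+1}+A_{j+2})+(Y_j+Y_{j+1}+A_j)(E_{j+1}+\delta Y_{j+1}).
\end{equation}
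\end{Lemma}

\begin{proof}
Let $m_\theta,d_\theta,a_\theta$ be the forms $m,d,a$ with the weight $\theta^2$ inserted, integrated over $t<0$. Let $w$ be a time-dependent field with $w_T$ locally in $H^1(\Gamma)$ and $\|w\|_{(\delta)}+[Dw]_\Gamma<\infty$. Test (\ref{Ej}) with $\theta^2w$ times a cut-off in $z$. By Lemma \ref{L2} the cut-off can be removed. Since $|\nabla\theta|\le C\delta\theta$, we obtain
\begin{multline}\label{wt}
\Big|m_\theta(v^{j+1},w)+d_\theta(v^j,w)+a_\theta(u^j,w)\Big|\\
\lesssim P_j[\dv w]+\delta(E_j+P_j+S_j)\big([w]+[w]_\Gamma\big).
\end{multline}
We also use the inequality
\begin{equation}\label{ibp}
\int_{-\infty}^0e^{2\delta t}F'\,dt\ge-2\delta\int_{-\infty}^0e^{2\delta t}F\,dt,
\end{equation}
valid for $F\ge0$ when both integrals converge absolutely.

Take $w=v^{j-1}$. Then $a_\theta(u^j,w)\ge cA_j^2$, and $d_\theta(v^j,w)\ge-C\delta Y_{j-1}^2$ by (\ref{ibp}). With (\ref{c}) we get
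$$
A_j^2\lesssim Y_{j+1}Y_{j-1}+\delta Y_{j-1}^2+\delta(Y_{j+1}+Y_j+A_j)Y_{j-1},
$$
which implies (\ref{d}).

Take $w=v^j$. By (\ref{ibp}),
$$
m_\theta(v^{j+1},v^j)+a_\theta(u^j,u^{j+1})\ge-C\delta(Y_j^2+A_j^2).
$$
In the derivation of (\ref{wt}), the pressure enters the remainder only through the volume integral of $p^j\,\nabla\theta^2\cdot w$. For $w=v^j$ this is at most $C\delta P_jN_j$. The other remainder terms are at most $C\delta(E_j+S_j)Y_j$. Thus $E_j^2\lesssim\delta(Y_j^2+A_j^2+P_jN_j)$, and (\ref{c}) gives (\ref{e}).

Take $w=v^{j+1}-\sum_lL_l(\chi_lv^{j+1})$ with a small fixed $\eta$. This field is solenoidal and equals $v_n^{j+1}n$ on $\Gamma$. By Lemma \ref{L1}(ii),
\begin{gather*}
m_\theta(v^{j+1},w)\ge cN_{j+1}^2,\qquad\|w\|_{(\delta)}\lesssim Y_{j+1},\\
[w]+[w]_\Gamma+[Dw]_\Gamma\lesssim N_{j+1}.
\end{gather*}
So (\ref{wt}) and (\ref{c}) give $N_{j+1}^2\lesssim E_jY_{j+1}+A_jN_{j+1}+\delta N_{j+1}^2$. For small $\delta$ this is (\ref{f}).

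Finally, assume (\ref{S}) and let $\cP$ be the projection of Lemma \ref{A2}. Take $w=\sum_l\chi_l\cP r_l$, where $r_l=R_lv^{j+1}$. Then $kw_n=0$ and $\|w\|_{(\delta)}\lesssim Y_{j+1}$. For $l\le z\le l+1$,
$$
\varepsilon(w)=\sym\big(\nabla\chi_{l+1}\otimes\cP(r_{l+1}-r_l)\big).
$$
By (\ref{Korn}) this is pointwise at most $C\|\varepsilon(v^{j+1})\|_{L^2(\cC_l\cup\cC_{l+1})}$. With (\ref{D}) we get $[\varepsilon(w)]+[Dw]_\Gamma\lesssim E_{j+1}$, and (\ref{wt}) yields
$$
|m_\theta(v^{j+1},w)|\lesssim(E_j+S_j+P_j)(E_{j+1}+\delta Y_{j+1}).
$$
Since $v^{j+1}|_\Gamma=u^{j+2}$, Lemma \ref{A2} and (\ref{Korn}) give $\|v^{j+1}-w\|_{(\delta)}\lesssim E_{j+1}+A_{j+2}$. By (\ref{Korn}) again,
$$
Y_{j+1}^2\lesssim E_{j+1}^2+m_\theta(v^{j+1},v^{j+1}-w)+m_\theta(v^{j+1},w).
$$
These inequalities and (\ref{c}) prove (\ref{g}).
\end{proof}

\subsection{Proof of Proposition \ref{P1} and Theorem \ref{T3}}\label{S35}

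\begin{proof}[Proof of Proposition \ref{P1}]
We may assume $\delta\le\omega^2$, and then also $\delta\le\omega$. From (\ref{freq}) and (\ref{d}), (\ref{f}), (\ref{e}), used in this order,
\begin{gather*}
A_j\lesssim\omega^j\quad(1\le j\le5),\qquad N_j^2\lesssim\omega^{2j-1}\quad(2\le j\le6),\\
E_j\lesssim\delta^{1/2}\omega^j\quad(2\le j\le5).
\end{gather*}
Now (\ref{b}) and (\ref{a}) with $j=3$ give $Y_4^2\lesssim E_4^2+E_3^2+E_2^2+E_2Y_4$. Dividing by $\omega^8$,
$$
1\lesssim\delta+\delta^{1/2}\omega^{-2}+\delta\omega^{-4}.
$$
For small $\delta_0$ it follows that $\omega\lesssim\delta^{1/4}$.

Under (\ref{S}), inequality (\ref{g}) with $j=3$ gives in addition
$$
1\lesssim\delta^{1/2}+\omega+\delta^{1/2}\omega^{-1}.
$$
The first two terms are $O(\delta_0^{1/4})$. After decreasing $\delta_0$ we get $\omega\lesssim\delta^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose a Gevrey function $\varphi\ge0$ supported in $[1,2]$, with $\int\varphi=1$ and $|\varphi^{(j)}|\le C^{j+1}(j!)^2$. Replace $v$ by
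$$
v_\epsilon(t)=\int\varphi(t')v(t-\epsilon t')\,dt',
$$
and do the same with $p$ and $u$. The new solution is regular, and
$$
Y_0\le e^{2\delta\epsilon}\|v\|_{(\delta)},\qquad Y_j\le C_\epsilon^{j+1}(j!)^2\|v\|_{(\delta)} .
$$
We may assume $Y_0>0$. Put $\mu=C_1\delta^\alpha$. The sequence $Y_j\mu^{-j}2^{-j^2}$ tends to zero, so it attains its positive maximum at some index $J$. With $\omega=4^J\mu$, maximality means that
$$
Y_{J+i}\le2^{i^2}\omega^iY_J\qquad(i\ge-J).
$$
If $J\ge4$, a multiple of the $(J-4)$th time derivative of the solution satisfies (\ref{freq}) with $\omega>\mu$. This contradicts Proposition \ref{P1}. Hence $J\le3$, and
\begin{equation}\label{four}
\mu^{-4}Y_4\le2^{16}\max_{j\le3}\mu^{-j}Y_j .
\end{equation}

Split the half-line $t<0$ into intervals of length $1/\mu$. Since $\mu\ge\delta$, the factor $e^{\delta t}$ changes at most $e$ times on each of them. The interpolation inequality for intermediate derivatives on these intervals gives, for any $\eta>0$,
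$$
\max_{j\le3}\mu^{-j}Y_j\le\eta\mu^{-4}Y_4+C_\eta Y_0 .
$$
Taking $\eta=2^{-17}$ and using (\ref{four}), we get $Y_1\le C\mu Y_0$ with an absolute constant $C$. The same argument applies to each time derivative of the mollified solution. So $Y_j\le(C\mu)^jY_0$, and (\ref{Bern}) follows as $\epsilon\to0$.
\end{proof}

\section{Stokes flow in a straight vessel}\label{S4}

From now on the vessel is straight and $\rho,k,Q$ depend only on $s$. A \emph{wave} is a complex solution of the form
\begin{equation}\label{wave}
(v,p,u)=e^{i\omega t+\lambda z}\big(i\omega V(y),\,-\omega^2q(y),\,V|_\gamma\big),\qquad\omega>0,\quad V\ne0 .
\end{equation}
Let $\lambda_1>0$ be such that $\lambda_1^2$ is the first eigenvalue of the Robin problem
\begin{equation}\label{Rob}
-\Delta q=\lambda^2q\ \mbox{ in }\Omega,\qquad\rho\,\partial_nq+q=0\ \mbox{ on }\gamma .
\end{equation}

\begin{Theorem}\label{T4}
{\rm(i)} Let $k\ge k_0>0$, and let $k,\kappa$ be Lipschitz. For every sufficiently small $\omega$ there is a wave with $|\Re\lambda|\le C\omega^2$.

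{\rm(ii)} Let $\epsilon>0$. For every sufficiently large $\omega$ there is a wave with $|\lambda-\lambda_1|\le\epsilon$.
\end{Theorem}

The two parts are proved in Sect.\ \ref{S43} and \ref{S44}.

\subsection{Proof of Theorem \ref{T2}}

Part (i) concerns steady solutions and is proved in Sect.\ \ref{S45}. The lower bound in (ii) is Theorem \ref{T1}(i).

If $\omega$ is a multiple of $2\pi/\Lambda$, the real part of (\ref{wave}) is $\Lambda$-periodic and not steady. It satisfies (\ref{per}) for all $\delta>|\Re\lambda|$. Hence $\delta_*(\Lambda)\le|\Re\lambda|$. Theorem \ref{T4}(i) with $\omega=2\pi/\Lambda$ gives $\delta_*(\Lambda)\le C\Lambda^{-2}$ for large $\Lambda$. Theorem \ref{T4}(ii), applied to high harmonics, gives $\delta_*(\Lambda)\le\lambda_1$ for all $\Lambda$. Together these give the upper bound. \qed

\subsection{Operator pencil and function spaces}

We use a pressure-free version of the pencil of \cite{KNZ}. Functions are now complex valued, and $(\cdot,\cdot)$ denotes \emph{bilinear} $L^2$ pairings. The norms of $L^2(\Omega)$ and $H^1(\Omega)$ are $\|\cdot\|_0$ and $\|\cdot\|_1$. The form $m$ is taken over $\Omega$ and $\gamma$. Put $\dv_yw=\partial_1w_1+\partial_2w_2$ and
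$$
\cH=\{w\in H^1(\Omega)^3:\ w_s,w_z\in H^1(\gamma)\},\qquad\cH_0=\{w\in\cH:\ \dv_yw=0\}.
$$
The constructions of Lemma \ref{L1}, carried out in $\Omega$, give two maps.
\begin{itemize}
\item A real bounded linear map $B:L^2(\Omega)\to\cH$ with $\dv_yBf=f$, $(Bf)_3=0$ and $(Bf)_T=0$ on $\gamma$.
\item A map $L:\cH\to\cH_0$ with $Lw=w_T$ on $\gamma$, $\|Lw\|_0\le\frac12\|w\|_0$ and $\|Lw\|_1\le C\|w\|_1$.
\end{itemize}
The operator $T_\lambda w=w-\lambda Bw_3$ has inverse $T_{-\lambda}$. The field $W=e^{\lambda z}T_\lambda w$ is solenoidal exactly when $w\in\cH_0$. Define
$$
\varepsilon_\lambda w=\sqrt{2\nu}\,e^{-\lambda z}\varepsilon(W),\qquad\cE_\lambda w=e^{-\lambda z}\big(Q^{1/2}DW,\ k^{1/2}W_n\big).
$$
Their norms in $L^2(\Omega)$ and $L^2(\gamma)$ are written $\|\cdot\|$. We have $\cE_\lambda=\cE_0+\lambda\cE'$, where
$$
\cE'w=\big(Q^{1/2}(0,w_z,w_s/\sqrt2)^T,\,0\big)-\cE_0Bw_3 .
$$
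For bounded $\lambda$,
\begin{equation}\label{pert}
\begin{gathered}
\|\cE'w\|\lesssim\|w\|_1,\qquad\|(\varepsilon_\lambda-\varepsilon_0)w\|\lesssim|\lambda|\,\|w\|_0,\\
\|w\|_\cH\lesssim\|\varepsilon_0w\|+\|\cE_0w\|+\|w\|_0,
\end{gathered}
\end{equation}
the last by Korn's inequality. Set
$$
\Theta(w,\phi)=-\omega^2m(T_\lambda w,T_{-\lambda}\phi)+i\omega(\varepsilon_\lambda w,\varepsilon_{-\lambda}\phi)+(\cE_\lambda w,\cE_{-\lambda}\phi).
$$
This form defines an operator $\cH_0\to\cH_0^*$ which is polynomial in $\lambda$. It differs by a compact form from $i\omega(\varepsilon_0w,\varepsilon_0\phi)+(\cE_0w,\cE_0\phi)+(w,\phi)$, which is invertible by (\ref{pert}) and the Lax--Milgram lemma. So it is Fredholm of index zero.

Suppose that $w\in\cH_0$ and $f\in L^2(\Omega)$ satisfy
\begin{equation}\label{red}
\Theta(w,\phi)=-\omega^2(f,\phi_3)\quad\mbox{for all }\phi\in\cH_0 .
\end{equation}
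Define $q\in L^2(\Omega)$ by $-\omega^2(q,g)=\Theta(w,Bg)$. Since $\phi-B\dv_y\phi\in\cH_0$,
\begin{equation}\label{full}
-\omega^{-2}\Theta(w,\phi)=(q,\dv_y\phi)+(f,\phi_3)\quad\mbox{for all }\phi\in\cH .
\end{equation}
For $f=0$ and $V=T_\lambda w$, this is (\ref{weak}) for the triple (\ref{wave}): a test field $\psi$ corresponds to $T_{-\lambda}\phi=\int e^{\lambda z}\psi\,dz$. Thus a wave exists whenever $\Theta$ is not invertible on $\cH_0$.

\subsection{Low frequencies: proof of Theorem \ref{T4}(i)}\label{S43}

Let $\mathcal N=\{r\in\cH_0:\varepsilon_0r=0,\ \cE_0r=0\}$. This space is finite dimensional, contains $e_3$, and has a real basis, which we fix. Let $\cH'$ be its orthogonal complement in $\cH_0$. By (\ref{pert}) and compactness,
\begin{equation}\label{coer}
\|w\|_\cH\lesssim\|\varepsilon_0w\|+\|\cE_0w\|\quad\mbox{on }\cH' .
\end{equation}

\emph{Correctors.} For a basis vector $r$, minimize $\|\cE'r+\cE_0U\|$ over real fields $U$ on $\gamma$ with $U_n\in L^2$, $U_s,U_z\in H^1$ and $\int_\gamma U_n=0$. Since $k\ge k_0$, the problem is coercive modulo constant $U_s,U_z$, so a minimizer exists. Write
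$$
F_r=\cE'r+\cE_0U=(Q^{-1/2}\Sigma,\ k^{1/2}h),\qquad h=U_n-(Br_3)_n .
$$
Varying $U_s$ shows that $\Sigma_1$ is constant. Varying $U_n$ shows that $\kappa\Sigma_1+kh$ is constant. So $h$ is Lipschitz and $U\in H^{1/2}(\gamma)^3$. Having zero flux, $U$ extends to a field $U_r\in\cH_0$. Extend $r\mapsto U_r,F_r$ linearly. Then
\begin{equation}\label{orth}
(F_r,\cE_0\phi)=0\quad\mbox{for all }\phi\in\cH_0 .
\end{equation}
Let $M$ and $G$ be the real symmetric matrices of $m(r,\tilde r)$ and $(F_r,F_{\tilde r})$. We have $M>0$ and $G\ge0$. Also $G\ne0$, because for $r=e_3$ the second component of $Q^{-1}\Sigma$ equals $1$. Diagonalizing $M$ and $G$ simultaneously, we find $\zeta_0>0$ such that $\zeta_0^2G-M$ is singular and
\begin{equation}\label{inv}
\|(\zeta^2G-M)^{-1}\|\le C|\zeta-\zeta_0|^{-1}
\end{equation}
in a punctured complex neighbourhood of $\zeta_0$.

\emph{Reduction to $\mathcal N$.} Put $\lambda=i\zeta\omega$ with $\zeta$ near $\zeta_0$. For small $\omega$, the arguments of $\Theta$ can be written uniquely as
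$$
w=(r+\lambda U_r)+w',\quad\phi=(\tilde r-\lambda U_{\tilde r})+\phi',\qquad r,\tilde r\in\mathcal N,\quad w',\phi'\in\cH' .
$$
We have
$$
\cE_{\pm\lambda}(r\pm\lambda U_r)=\pm\lambda F_r+O(\omega^2),\qquad\varepsilon_{\pm\lambda}(r\pm\lambda U_r)=O(\omega).
$$
So the $(r,\tilde r)$ block of $\Theta$ is $\omega^2(\zeta^2G-M)+O(\omega^3)$. By (\ref{orth}), both off-diagonal blocks are $O(\omega^2)$. For the last block, (\ref{pert}) gives
$$
\Theta(w',\overline{w'})=i\omega\|\varepsilon_0w'\|^2+\|\cE_0w'\|^2+O\big(\omega^2\|w'\|_\cH^2+\omega\|w'\|_\cH\|\cE_0w'\|\big).
$$
By Young's inequality and (\ref{coer}), the modulus of this is at least $c\omega\|w'\|_\cH^2$. So the last block has an inverse of norm $O(\omega^{-1})$. Its Schur complement is therefore
$$
\omega^2\big(\zeta^2G-M+K(\zeta,\omega)\big),\qquad\|K\|\le C\omega,
$$
with $K$ holomorphic in $\zeta$.

Take a large fixed $C'$. By (\ref{inv}), the matrices $\zeta^2G-M+\xi K$, $0\le\xi\le1$, are invertible on the circle $|\zeta-\zeta_0|=C'\omega$. By the argument principle, $\det(\zeta^2G-M+K)$ has a zero inside this circle. There $\Theta$ is not invertible, and $|\Re\lambda|=\omega|\Im\zeta|\le C'\omega^2$. \qed

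\subsection{High frequencies: proof of Theorem \ref{T4}(ii)}\label{S44}

We use the norm
$$
\tn w^2=\|w\|_0^2+\|w_n\|_{L^2(\gamma)}^2+\omega^{-1}\|w\|_1^2 .
$$

\emph{Step 1: the limit problem.} Consider a sequence of solutions of (\ref{red}) with $\omega\to\infty$, $\lambda\to\lambda_\infty$, $f\to f_\infty$ in $L^2$, and $\tn w$ bounded. Put $b=m(Bw_3,B\overline w_3)^{1/2}$, which is bounded. Take $\phi=\overline w$. Since $Bw_3$ is normal on $\gamma$, (\ref{pert}) gives
\begin{multline}\label{hi}
m(w,\overline w)-\omega^{-2}\|\cE_0w\|^2-i\omega^{-1}\|\varepsilon_0w\|^2\\
=O\big(\|f\|_0+b+\omega^{-1/2}+\omega^{-3/2}\|\cE_0w\|\big).
\end{multline}
By the multiplicative trace inequality, $m(w,\overline w)\lesssim\|w\|_0\|w\|_1=O(\omega^{1/2})$. The real part of (\ref{hi}), and then the imaginary part with Korn's inequality, give
\begin{equation}\label{hi2}
\|\cE_0w\|=O(\omega^{5/4}),\qquad\omega^{-1}\|w\|_1^2=O(\|f\|_0+b+\omega^{-1/4}).
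\end{equation}
It follows from the definition of $q$ that $q$ is bounded in $L^2(\Omega)$.

Let $V=T_\lambda w$. Along a subsequence, $q\rightharpoonup q_\infty$ and $V\rightharpoonup V_\infty$ in $L^2(\Omega)$, and $V_n\rightharpoonup h_\infty$ in $L^2(\gamma)$. Fix $\psi\in H^1(\Omega)^3$ with $\psi_T=0$ on $\gamma$, and put $\phi=T_\lambda\psi$ in (\ref{full}). The viscous and elastic terms tend to zero, so
$$
(V_\infty,\psi)+\int_\gamma\rho h_\infty\psi_n=(q_\infty,\dv_y\psi-\lambda_\infty\psi_3)+(f_\infty,\psi_3).
$$
Hence $q_\infty\in H^1(\Omega)$, $V_\infty=(-\nabla q_\infty,\,f_\infty-\lambda_\infty q_\infty)$ and $h_\infty=q_\infty/\rho$. Multiply $\dv_yV+\lambda V_3=0$ by $g\in H^1(\Omega)$, integrate by parts and pass to the limit. This gives
\begin{equation}\label{lim}
(\nabla q_\infty,\nabla g)+\int_\gamma\rho^{-1}q_\infty g-\lambda_\infty^2(q_\infty,g)=-\lambda_\infty(f_\infty,g).
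\end{equation}

\emph{Step 2: a uniform bound.} We may take $\epsilon$ so small that (\ref{Rob}) has only the zero solution when $|\lambda-\lambda_1|=\epsilon$. We claim that on this circle, for large $\omega$, solutions of (\ref{red}) satisfy $\tn w\le C_\epsilon\|f\|_0$.

If not, there is a sequence as in Step 1 with $\tn w=1$ and $f_\infty=0$. By (\ref{lim}), $q_\infty=0$, so $V_\infty=0$ and $h_\infty=0$. In particular $w_3=V_3\rightharpoonup0$. The map $B$ is compact into $L^2(\Omega)\times L^2(\gamma)$, so $b\to0$. Therefore $w\rightharpoonup0$ in $L^2(\Omega)$, $w_n\rightharpoonup0$ in $L^2(\gamma)$, and $\omega^{-1}\|w\|_1^2\to0$ by (\ref{hi2}).

Now put $\phi=\overline w-L\overline w$ in (\ref{red}) and divide by $\omega^2$. The viscous term is $O(\omega^{-1}\|w\|_1^2)$ and the elastic term is $O(\omega^{-1/4})$. Thus
$$
m(w,\phi)+\lambda m(w,B\phi_3)-\lambda m(Bw_3,T_{-\lambda}\phi)\to0 .
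$$
The third term is $O(b)$. The second tends to zero by the weak convergence of $w,w_n$ and the compactness of $B$. Since
$$
\Re\,m(w,\phi)\ge\tfrac12\|w\|_0^2+\rho_0\|w_n\|_{L^2(\gamma)}^2,
$$
we get $\tn w\to0$, a contradiction.

\emph{Step 3.} Suppose that, for a sequence $\omega\to\infty$, the operator $\Theta$ is invertible in the whole disc $|\lambda-\lambda_1|\le\epsilon$. Let $f$ be a real first eigenfunction of (\ref{Rob}). The solution $w(\lambda)$ of (\ref{red}) is holomorphic in the disc. By Step 2 and the maximum principle, $\tn{w(\lambda_1)}$ is bounded. Step 1 then gives a solution of (\ref{lim}) with $\lambda_\infty=\lambda_1$ and $f_\infty=f$. Choosing $g=f$ yields $0=\lambda_1\|f\|_0^2$, which is false. \qed

\subsection{Steady solutions}\label{S45}

We prove Theorem \ref{T2}(i). The pair $(v_*e_3,z)$ solves the steady Stokes system with zero boundary values, and its flux $-\nu\int_\Omega|\nabla v_*|^2$ is not zero. Subtract from $(v,p)$ the multiple with the same flux. The last argument in the proof of Theorem \ref{T1} uses only test fields vanishing on $\Gamma$, so it applies to the difference. It gives $v=p_0v_*e_3$, and then $p=p_0z+p_1$.

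Since $v_*\in H^2(\Omega)$, identity (\ref{weak}) becomes
\begin{equation}\label{wall}
a(u,w)=\int_\Gamma\big((p_0z+p_1)w_n-\nu p_0\,\partial_nv_*\,w_z\big).
\end{equation}
By density it holds for all compactly supported $w$ with $w_n\in L^2$ and $w_T\in H^1$. Let $e^{-c|z|}u\in L^2(\Gamma)$. Taking $w=\chi_l^2u$ and summing with weights, we see that $e^{-c|z|}Du\in L^2(\Gamma)$. Taking $w=g(z)\tau$ and $w=g(z)e_3$, we see that $\int_\gamma(QDu)_3\,ds$ and $\int_\gamma(QDu)_2\,ds$ are affine functions of $z$.

Let $U$ be a mollification in $z$ of $\partial_z^2u$, and let $\Sigma=QDU$. Then $U$ solves (\ref{wall}) with zero right-hand side, and $\Sigma_2,\Sigma_3$ have zero mean over $\gamma$ for every $z$. Testing with $e^{-2c|z|}U$ gives
$$
\int_\Gamma e^{-2c|z|}(\Sigma\cdot DU+kU_n^2)=2c\int_\Gamma\operatorname{sgn}(z)\,e^{-2c|z|}\big(\Sigma_2U_z+\Sigma_3U_s/\sqrt2\big).
$$
On the right we may subtract from $U_s,U_z$ their means over $\gamma$. A rotation of the $(s,z)$ plane is not periodic in $s$, so the two-dimensional Korn inequality takes the form
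$$
\|\nabla_{s,z}(U_s,U_z)\|_{L^2(\Gamma_l)}\lesssim\|DU\|_{L^2(\Gamma_l)}+\|U_n\|_{L^2(\Gamma_l)} .
$$
By Poincar\'e's inequality on $\gamma$ and $k\ge k_0$, the right-hand side of the identity is at most $Cc$ times its left-hand side. For small $c$ we conclude that $U_n=0$ and that $U_s,U_z$ are constant. Removing the mollification, we get $\partial_z^2u=(0,2a_1,2a_2)$. \qed

\section{Appendix}

The first lemma is a three-dimensional counterpart of \cite[Lemma 5.1]{KNZ}.

\begin{Lemma}\label{A1}
Every rigid motion $r$ satisfies $\|r\|_{H^1(\cC_l)}^2\le C\int_\Gamma\chi_l|r_T|^2$, with $C$ independent of $l$.
\end{Lemma}

\begin{proof}
Suppose not. Translate the cells to the origin, normalize $r$, and apply the Arzel\`a--Ascoli theorem to the maps $\Phi(y,l+z)$. We obtain a bi-Lipschitz $C^1$ map $\Phi_\infty$ of $\overline\Omega\times[-1,1]$ with plane cross-sections, and a rigid motion $r=b_0+b\times x\ne0$. The part of $r$ tangential to the limit wall vanishes on the closed plane curve $\gamma_\infty=\Phi_\infty(\gamma\times\{0\})$.

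Let $e$ be the normal to the plane of $\gamma_\infty$. The circulation of $r$ along $\gamma_\infty$ is zero, so $b\cdot e=0$ by Stokes' formula. Hence the component of $r$ parallel to the plane is constant on the plane. It is orthogonal to all tangents of $\gamma_\infty$, so it is zero. On $\gamma_\infty$ we also have $r\cdot\partial_z\Phi_\infty=0$, while $e\cdot\partial_z\Phi_\infty\ne0$. Thus $r=0$ on $\gamma_\infty$. A rigid motion vanishing at three non-collinear points is zero, a contradiction.
\end{proof}

\begin{Lemma}\label{A2}
Under (\ref{S}) there is a linear projection $\cP$ in the space of rigid motions such that $k(\cP r)_n=0$ on $\Gamma$ and, uniformly in $l$,
$$
\|\cP r\|_{H^1(\cC_l)}\le C\|r\|_{H^1(\cC_l)},\qquad\|r-\cP r\|_{H^1(\cC_l)}\le C\|k^{1/2}r_n\|_{L^2(\Gamma_l)} .
$$
\end{Lemma}

\begin{proof}
If $k\equiv0$, take the identity. Otherwise the vessel is straight and we may replace $k$ by $k_*(s)$. A rigid motion has the form
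$$
r=\big(r'(y)+zb,\ \beta-b\cdot y\big),
$$
where $r'$ is a plane rigid motion, $b\in\R^2$ and $\beta\in\R$. On $\Gamma$ we have $r_n=r'_n+z\,b\cdot n$.

Let $X_0$ be the space of plane rigid motions with $k_*r'_n=0$, and let $Z_0=X_0\cap\R^2$ be the translations in it. Choose a complement $Z_1$ of $Z_0$ in $\R^2$. Since $Z_1\cap X_0=\{0\}$, the space $X_0$ has a complement $X_1\supset Z_1$ among plane rigid motions. Put
$$
\mathcal R_0=\{r:\ r'\in X_0,\ b\in Z_0\},\qquad\mathcal R_1=\{r:\ r'\in X_1,\ b\in Z_1,\ \beta=0\}.
$$
These spaces are complementary. Both are invariant under the shift $z\mapsto z+l$, which replaces $r'$ by $r'+lb$. So the projection $\cP$ onto $\mathcal R_0$ along $\mathcal R_1$ commutes with shifts, and it suffices to consider $l=0$. The kernel of the seminorm $\|k_*^{1/2}r_n\|_{L^2(\Gamma_0)}$ is exactly $\mathcal R_0$. Both inequalities now follow because the space is finite dimensional.
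\end{proof}

\end{document}
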